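\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{ass}{Assumption}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\plim}{\xrightarrow{\mathcal P}}
\newcommand{\dlim}{\xrightarrow{\mathcal L}}

\title{Empirical likelihood for symmetric $\alpha$-stable processes:\\
a short proof and a corrected limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The main theorem of Akashi, Liu and Taniguchi (2015) states that the normalized
empirical likelihood ratio statistic of a symmetric $\alpha$-stable linear
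process, $1\le\alpha<2$, converges in law to a quadratic form $V'W^{-1}V$.
We derive the limit by a short argument from textbook facts. It uses no
cumulants, no Lagrange multipliers and no earlier limit theorem for periodograms
or sample autocovariances. The argument shows that the theorem is false as
printed. The quadratic form must be divided by $1-Y/2$, where $Y\in(0,1)$ is an
explicit random variable, and no choice of scale parameters absorbs this factor.
We prove the corrected theorem for all $\alpha\in[1,2)$ and every dimension of
the parameter, under the hypotheses that the original proof uses.

\medskip\noindent
\emph{Keywords:} empirical likelihood ratio; infinite variance;
self-normalized periodogram; stable linear process; Whittle likelihood.
\end{abstract}

\section{Introduction}\label{sec1}

Empirical likelihood gives tests and confidence regions without a parametric
model for the data. Owen \cite{O88} developed it for independent observations.
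Monti \cite{Monti}, Nordman and Lahiri \cite{NL} and Ogata and Taniguchi
\cite{OT} applied it to the periodogram of a time series with finite variance.

When the variance is infinite, both the rates and the limits change. Davis and
Resnick \cite{DR} found the stable limits of sample autocovariances.
Kl\"uppelberg and Mikosch \cite{KM} and Can, Mikosch and Samorodnitsky
\cite{CMS} treated integrated periodograms. Akashi, Liu and Taniguchi
\cite{ALT} then studied the empirical likelihood ratio $R(\theta_0)$ for
\begin{equation}\label{model}
X_t=\sum_{j=0}^\infty\psi_jZ_{t-j},\qquad\psi_0=1,
\end{equation}
where the $Z_t$ are i.i.d.\ symmetric $\alpha$-stable and $1\le\alpha<2$.
Their main result, Theorem 3.1 of \cite{ALT}, asserts that
\begin{equation}\label{claim}
L_n:=-\frac{2x_n^2}{n}\log R(\theta_0)\dlim V'W^{-1}V,
\qquad x_n=\Bigl(\frac n{\log n}\Bigr)^{1/\alpha},
\end{equation}
with a random vector $V$ and a constant matrix $W$ defined below. Their proof
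combines a cumulant calculation of order eight, the limit theorem of \cite{KM},
a bound of Mikosch, Resnick and Samorodnitsky \cite{MRS} on the maximum of the
periodogram, and an expansion of the Lagrange multiplier.

This paper gives a simpler derivation of the limit of $L_n$. It does not prove
\eqref{claim} as printed, because \eqref{claim} is false. The proof of Lemma 6.1
in \cite{ALT} concludes that the mean of
\[
Y_n=\sum_{t=1}^nZ_t^4\Big/\Bigl(\sum_{t=1}^nZ_t^2\Bigr)^2
\]
tends to zero, by passing from convergence in law to convergence of a moment.
For $\alpha<2$, however, the largest few terms dominate both sums, and $Y_n$ has
a positive limit $Y$ in law. The second moment matrix of the estimating function
is then close to $(1-Y_n/2)W$, and not to $W$ as Lemma 6.3 of \cite{ALT} states.
The underlying phenomenon is old. Freedman and Lane \cite{FL} showed that the
empirical distribution of the Fourier coefficients of heavy-tailed noise has a
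random limit; see also Knight \cite{Knight}. I am not aware of an earlier
correction of \eqref{claim}.

The proof rests on three arguments.
\begin{enumerate}
\item A deterministic inequality compares $-2\log R$ with Hotelling's statistic.
Since $\alpha<2$, that statistic tends to zero, and no bound on the largest
periodogram ordinate is needed. The inequality combines Owen's Euclidean
likelihood \cite{O91} with a standard estimate for self-concordant functions
\cite{NN}. Owen \cite{O13} used self-concordance to compute $R$.
\item All mixed moments of symmetric self-normalized variables are nonnegative.
Together with Parseval's identity, this replaces the cumulant calculation.
Conditioning on absolute values in self-normalized sums goes back to Efron
\cite{Efron}.
\item Given the past, each increment of a quadratic form without diagonal in the
$Z_t$ is exactly stable. Its limit therefore follows from a weak law of large
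numbers. The method is Jakubowski's principle of conditioning \cite{Jak}, which
we carry out directly. The limit itself, apart from the sum of fourth powers, is
due to \cite{DR} for finitely many lags, and to \cite{KM} and
\cite[Theorem 3.2]{CMS} for infinitely many under slightly stronger summability.
\end{enumerate}

Section~\ref{sec2} fixes the setting, Section~\ref{sec3} states the results, and
Section~\ref{sec4} proves them. The extension to vector-valued processes in
Section 4 of \cite{ALT} is not treated.

We write $\plim$ and $\dlim$ for convergence in probability and in law, a prime
for transposition, and $\|\cdot\|$ for the Euclidean norm. Constants $C$ do not
depend on $n$. The average of a function $G$ over the Fourier frequencies
$\lambda_k=2\pi k/n$ is
\[
\av G=\frac1n\sum_{k=1}^nG(\lambda_k).
\]

\section{Fundamental setting}\label{sec2}

Let $\E e^{\ii\xi Z_1}=e^{-\sigma|\xi|^\alpha}$. Then $z^\alpha\Pr(|Z_1|>z)$ has
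a finite positive limit \cite[Property 1.2.15]{ST}. The statistic below is
unchanged when the data are rescaled, so we may choose $\sigma$ such that
\begin{equation}\label{tail}
\Pr(|Z_1|>z)\sim z^{-\alpha}\qquad(z\to\infty).
\end{equation}

\begin{ass}\label{A1}
$\sum_jj|\psi_j|^\delta<\infty$ for some $\delta\in(0,1)$.
\end{ass}

Put $\Psi(\omega)=\sum_j\psi_je^{\ii j\omega}$, $\psi^2=\sum_j\psi_j^2$ and
$\tilde g=|\Psi|^2/\psi^2$. Assumption~\ref{A1} gives $\sum_jj|\psi_j|<\infty$,
so $\tilde g$ is continuously differentiable. The Fourier transform and the
self-normalized periodogram of the sample are
\[
d_X(\omega)=\sum_{t=1}^nX_te^{\ii t\omega},\qquad
\tilde I_{n,X}(\omega)=|d_X(\omega)|^2\Big/\sum_{t=1}^nX_t^2,
\]
and $d_Z$, $\tilde I_{n,Z}$ are defined in the same way.

Let $f(\omega;\theta)$, $\theta\in\Theta\subset\R^q$, be a score function with
period $2\pi$ in $\omega$. It enters only through
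\[
b(\omega)=\frac{\partial f(\omega;\theta)^{-1}}{\partial\theta}
\Big|_{\theta=\theta_0}\qquad\text{and}\qquad A(\omega)=\tilde g(\omega)b(\omega).
\]
With $m_k=b(\lambda_k)\tilde I_{n,X}(\lambda_k)$ and $\max\emptyset=0$, the
empirical likelihood ratio is
\begin{equation}\label{R}
R=R(\theta_0)=\max\Bigl\{\prod_{k=1}^nnw_k:\ w_k\ge0,\ \sum_{k=1}^nw_k=1,\
\sum_{k=1}^nw_km_k=0\Bigr\}.
\end{equation}
Define
\[
c_h=\frac1{2\pi}\int_{-\pi}^{\pi}A(\omega)\cos(h\omega)\dd\omega,\qquad
W=\frac1\pi\int_{-\pi}^{\pi}A(\omega)A(\omega)'\dd\omega .
\]
The null hypothesis is that $\theta_0$ solves the Whittle equation
$\int\partial_\theta(\tilde g/f)\dd\omega=0$, that is, $c_0=0$.

\begin{ass}\label{A2}
$\sum_{h\ge1}\|c_h\|^\alpha<\infty$.
\end{ass}

\begin{ass}\label{A3}
$W$ is nonsingular, and $b$ has bounded variation on $[-\pi,\pi]$.
\end{ass}

Assumption~\ref{A1} is Assumption 2.1 of \cite{ALT}. Assumption~\ref{A2} is
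weaker than their Assumption 3.1, which requires an exponent $\mu<\alpha$.
Assumption~\ref{A3} is not listed in \cite{ALT}, but both parts are used there.
The statement contains $W^{-1}$, and the proof replaces a sum by an integral
through Lemma P5.1 of Brillinger \cite{Br}, whose hypothesis is bounded
variation. Theorem~\ref{T2}(ii) shows that this condition cannot simply be
dropped.

\section{Main results}\label{sec3}

Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit rate Poisson process on
$(0,\infty)$. Let $S_1,S_2,\ldots$ be independent copies of $Z_1$, independent of
these points. Put
\[
S_0=\sum_{j\ge1}\Gamma_j^{-2/\alpha},\qquad
T=\sum_{j\ge1}\Gamma_j^{-4/\alpha},\qquad
Y=\frac T{S_0^2}\in(0,1),\qquad
V=\frac2{S_0}\sum_{h\ge1}c_hS_h .
\]
The first series is the usual representation of a positive $\alpha/2$-stable
variable \cite[Section 1.4]{ST}, and the last converges almost surely by
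Assumption~\ref{A2}. Thus $V$ and $W$ are the vector and the matrix of
\cite{ALT}, with the scale parameters specified.

\begin{theorem}\label{T1}
Let $\alpha\in[1,2)$ and $c_0=0$, and let Assumptions \ref{A1}--\ref{A3} hold.
Then
\begin{equation}\label{main}
L_n\dlim\frac{V'W^{-1}V}{1-Y/2}\qquad\text{and}\qquad
\Bigl(1-\frac{Y_n}2\Bigr)L_n\dlim V'W^{-1}V .
\end{equation}
\end{theorem}

The scale of $S_0$ and the common scale of $S_1,S_2,\ldots$ are left open in
\cite{ALT}. Changing them multiplies $V'W^{-1}V$ by a constant, and this does
not rescue \eqref{claim}.

\begin{theorem}\label{T2}
\textup{(i)} In Theorem~\ref{T1}, suppose that some $c_h\ne0$. Then there is no
constant $\kappa>0$ such that $L_n\dlim\kappa V'W^{-1}V$.

\textup{(ii)} For every $\alpha\in[1,2)$ there is an example that satisfies all
the assumptions listed in Theorem 3.1 of \cite{ALT}, with $b$ continuous and $W$
nonsingular, in which $L_n$ is not bounded in probability.
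\end{theorem}

\begin{rem}
The simplest counterexample to \eqref{claim} is the lag one autocorrelation of
white noise. Take $X_t=Z_t$, $f=|1-\theta e^{\ii\omega}|^{-2}$,
$|\theta|\le1/2$ and $\theta_0=0$. Then $A=-2\cos\omega$, $W=4$ and
$V=-2S_1/S_0$. The limit of $L_n$ is $S_1^2/(S_0^2-T/2)$, whereas \eqref{claim}
gives $S_1^2/S_0^2$.
\end{rem}

\begin{rem}
The correction factor lies between $1$ and $2$. A quantile of $V'W^{-1}V$ is
therefore too small as an asymptotic threshold for $L_n$, and twice that quantile
is conservative. The law of $(S_0,T)$ depends only on $\alpha$, so the correct
threshold can be simulated without estimating any further quantity.
\end{rem}

\section{Proofs}\label{sec4}

Put $a_n=n^{1/\alpha}$ and $y_n=(n\log n)^{1/\alpha}$, so that $x_n=a_n^2/y_n$.
Time indices run over $1,\ldots,n$ unless stated otherwise. Write
\[
u_t=Z_t\Big/\Bigl(\sum_sZ_s^2\Bigr)^{1/2},\qquad
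J(\omega)=\tilde I_{n,Z}(\omega)=\Bigl|\sum_tu_te^{\ii t\omega}\Bigr|^2 .
\]
Then $\av J=\sum u_t^2=1$ and $Y_n=\sum u_t^4$. The $u_t$ are exchangeable, and
given their absolute values, their signs are independent and uniform.

\subsection{Proof for Theorem \ref{T1}}

The first lemma reduces $R$ to a mean and a covariance matrix. The next two
evaluate these for the noise, and the fourth supplies the limit law.

\begin{lem}\label{L1}
Let $m_1,\ldots,m_n\in\R^q$ have mean $P$, and suppose that
$\Sigma=n^{-1}\sum m_km_k'-PP'$ is nonsingular. Put
$\tau=(nP'\Sigma^{-1}P)^{1/2}$. Then the ratio \eqref{R} satisfies
\[
-2\log R\ge\frac{\tau^2}{1+\tau},\qquad\text{and}\qquad
-2\log R\le\frac{\tau^2}{1-\tau}\quad\text{if }\tau<1 .
\]
\end{lem}

\begin{proof}
Write $nw_k=1+z_k$. The equality constraints become $\sum z_k=0$ and
$\sum z_k(m_k-P)=-nP$. The vector $z_k^*=-(m_k-P)'\Sigma^{-1}P$ solves this
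system and lies in its row space, so it is the solution of least norm. Its norm
is $\tau$. For any solution with all $z_k>-1$,
\[
-2\sum_k\log(1+z_k)=2\sum_k\{z_k-\log(1+z_k)\}
=\sum_kz_k^2\int_0^1\frac{2s\dd s}{1+sz_k}.
\]
Since $|z_k|\le\|z\|$, this is at least $\|z\|^2/(1+\|z\|)\ge\tau^2/(1+\tau)$.
If $\tau<1$, then $z^*$ gives positive weights and a value at most
$\tau^2/(1-\tau)$.
\end{proof}

\begin{lem}\label{L2}
For every real function $G$ and every $n\ge4$,
\[
\E\bigl|\av{GJ^2}-(2-Y_n)\av G\bigr|^2\le\frac{210\,\av{G^2}}{n-3}.
\]
\end{lem}

\begin{proof}
The sequence $\gamma(l)=\av{G(\omega)e^{\ii l\omega}}$ has period $n$, and
$\sum_{l=1}^n|\gamma(l)|^2=\av{G^2}$ by Parseval's identity. For
$\bt=(t_1,t_2,t_3,t_4)$ put $u_\bt=u_{t_1}u_{t_2}u_{t_3}u_{t_4}$ and
$\gamma_\bt=\gamma(t_1+t_2-t_3-t_4)$. Then
$\av{GJ^2}=\sum_\bt\gamma_\bt u_\bt$. The quadruples with
$\{t_1,t_2\}=\{t_3,t_4\}$ contribute
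\[
\Bigl(2\sum_{s\ne t}u_s^2u_t^2+\sum_tu_t^4\Bigr)\gamma(0)=(2-Y_n)\av G .
\]
Let $N$ be the set of the other quadruples. By sign symmetry,
$\E u_\bs u_\bt\ge0$ for all $\bs$ and $\bt$. Since
$2|\gamma_\bs\gamma_\bt|\le|\gamma_\bs|^2+|\gamma_\bt|^2$, it follows that
\[
\E\Bigl|\sum_{\bt\in N}\gamma_\bt u_\bt\Bigr|^2
\le\sum_{\bt\in N}p_\bt|\gamma_\bt|^2,\qquad
p_\bt:=\sum_{\text{all }\bs}\E u_\bs u_\bt\ge0 .
\]
The total weight is $\sum_\bt p_\bt=\E(\sum_tu_t)^8\le105$, because the moments
of a random sign are at most those of a standard normal variable. By
exchangeability, $p_\bt$ depends only on the pattern of equalities among
$t_1,\ldots,t_4$. So it suffices to show that the average of $|\gamma_\bt|^2$
over each pattern in $N$ is at most $2\av{G^2}/(n-3)$.

In such a pattern, one of the distinct indices has net coefficient $\pm1$ or
$\pm2$ in $t_1+t_2-t_3-t_4$. Fix the others. This index then ranges over at least
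$n-3$ values, and $t_1+t_2-t_3-t_4$ meets each residue modulo $n$ at most twice.
Parseval's identity gives the bound.
\end{proof}

\begin{lem}\label{L3}
$\av{AJ}=2\sum_{s<t}c_{t-s}u_su_t+o_p(x_n^{-1})$.
\end{lem}

\begin{proof}
With $c_{n,h}=\av{A(\omega)\cos h\omega}$ we have exactly
\begin{equation}\label{exact}
\av{AJ}=c_{n,0}+2\sum_{s<t}c_{n,t-s}u_su_t .
\end{equation}
Let $v<\infty$ be the variation of $A$ over a period. Integration by parts gives
$h\|c_h\|\le v$. The periodic step function equal to $A(\lambda_k)$ on
$|\omega-\lambda_k|<\pi/n$ is within $v/n$ of $A$ in $L^1(\mathrm d\omega/2\pi)$.
For $0\le h<n$ its $h$th cosine coefficient is $\rho_hc_{n,h}$, where $\rho_0=1$
and $\rho_h=\sin(\pi h/n)/(\pi h/n)$. As $\sin\pi x\ge\pi x(1-x)$ on $[0,1]$, we
have $1-h/n\le\rho_h\le1$. Hence
\[
\|c_{n,h}-c_h\|\le\frac{v/n+(1-\rho_h)\|c_h\|}{\rho_h}\le\frac{2v}{n-h}.
\]
In particular $c_{n,0}=O(1/n)$. The products $u_su_t$, $s<t$, are orthogonal, and
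$\E u_s^2u_t^2\le1/\{n(n-1)\}$ by exchangeability. Therefore
\[
\E\Bigl\|\sum_{s<t}(c_{n,t-s}-c_{t-s})u_su_t\Bigr\|^2
\le\frac1{n(n-1)}\sum_{h=1}^{n-1}\frac{4v^2}{n-h}=O\Bigl(\frac{\log n}{n^2}\Bigr).
\]
Both errors are $o_p(x_n^{-1})$, because $x_n\le n/\log n$.
\end{proof}

\begin{lem}\label{L4}
$\displaystyle\Bigl(a_n^{-2}\sum_tZ_t^2,\ a_n^{-4}\sum_tZ_t^4,\
y_n^{-1}\sum_{s<t}c_{t-s}Z_sZ_t\Bigr)\dlim\Bigl(S_0,\ T,\ \sum_{h\ge1}c_hS_h\Bigr)$.
\end{lem}

\begin{proof}
Fix $\xi\in\R^q$ and $r_1,r_2\ge0$. Put $\beta_h=\xi'c_h$ and
\[
B=\sum_{h\ge1}|\beta_h|^\alpha,\qquad
U_t=y_n^{-1}\sum_{h=1}^{t-1}\beta_hZ_{t-h},\qquad
\phi(z)=e^{-r_1z^2-r_2z^4}.
\]
By the continuity theorem for Fourier--Laplace transforms, it suffices to prove
\begin{equation}\label{goal}
\E\prod_te^{\ii U_tZ_t}\phi(Z_t/a_n)\to e^{-\sigma B}\,\E e^{-r_1S_0-r_2T}.
\end{equation}

\emph{Step 1: $\sum_t|U_t|^\alpha\plim B$.} Integrating \eqref{tail} gives
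\begin{equation}\label{trunc}
n\E\min(1,\eta|Z_1/y_n|^\alpha)\to\eta\qquad(\eta\ge0).
\end{equation}
This yields the classical weak law $\sum_t|Z_t/y_n|^\alpha\plim1$. Indeed,
truncating the terms at $1$ changes the sum with probability $O(1/\log n)$, and
the truncated sum has variance $O(1/\log n)$.

Suppose first that $\beta_h=0$ for $h>H$. Along each residue class modulo $H$,
the $U_t$ with $t>H$ are independent copies of $B^{1/\alpha}Z_1/y_n$. By the weak
law, each class contributes $B/H+o_p(1)$.

In general, let $U_t^{>}$ be the part of $U_t$ with $h>H$. By stability and
\eqref{trunc},
\[
\limsup_{n\to\infty}\E\min\Bigl(1,\sum_t|U_t^{>}|^\alpha\Bigr)
\le\sum_{h>H}|\beta_h|^\alpha .
\]
The claim follows from Minkowski's inequality on letting $H\to\infty$.

\emph{Step 2: the factors $\phi$.} Put $\ell_n=\E\phi(Z_1/a_n)$ and
$\zeta_t=\phi(Z_t/a_n)/\ell_n-1$, so that $\E\zeta_t=0$. If $F$ is continuous and
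nondecreasing with $F(0)=0$, then \eqref{tail} and dominated convergence give
\[
n\E F(|Z_1|/a_n)=\int_0^\infty n\Pr(|Z_1|>a_nz)\dd F(z)
\to\int_0^\infty z^{-\alpha}\dd F(z)=\int_0^\infty F(x^{-1/\alpha})\dd x,
\]
provided the limit is finite. It is finite for $F=1-\phi$ and for
$F(z)=z^{1/2}\{1-\phi(z)\}$. The first choice and the Laplace functional of the
Poisson process give
\begin{equation}\label{ell}
\ell_n^n\to\exp\Bigl(-\int_0^\infty\{1-\phi(x^{-1/\alpha})\}\dd x\Bigr)
=\E e^{-r_1S_0-r_2T}>0 .
\end{equation}
Since $\ell_n|\zeta_1|\le\{1-\phi(Z_1/a_n)\}+(1-\ell_n)$, the two choices together
give
\begin{equation}\label{zeta}
n\E\bigl(|Z_1|^{1/2}|\zeta_1|\bigr)\le Ca_n^{1/2}.
\end{equation}

\emph{Step 3: conditioning.} Let
$\bar U_t=U_t\mathbf 1\{\sum_{s\le t}|U_s|^\alpha\le B+1\}$. This is measurable
with respect to the $\sigma$-field $\mathcal F_{t-1}$ generated by
$Z_1,\ldots,Z_{t-1}$. Define $M_0=1$ and
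\[
M_t=\prod_{s\le t}e^{\ii\bar U_sZ_s+\sigma|\bar U_s|^\alpha}(1+\zeta_s),
\qquad\text{so that}\quad|M_t|\le e^{\sigma(B+1)}\ell_n^{-n}\le C .
\]
Because $\E(e^{\ii\bar U_tZ_t}\mid\mathcal F_{t-1})=e^{-\sigma|\bar U_t|^\alpha}$
and $\E\zeta_t=0$,
\[
\E(M_t-M_{t-1}\mid\mathcal F_{t-1})=M_{t-1}e^{\sigma|\bar U_t|^\alpha}\,
\E\{(e^{\ii\bar U_tZ_t}-1)\zeta_t\mid\mathcal F_{t-1}\}.
\]
We have $|e^{\ii x}-1|\le2|x|^{1/2}$, and $\E|U_t|^{1/2}\le Cy_n^{-1/2}$ by
stability. Summing over $t$ and using \eqref{zeta}, we get
\[
|\E M_n-1|\le C(a_n/y_n)^{1/2}\to0 .
\]
By Step 1, $\bar U_t=U_t$ for all $t$ with probability tending to one, and the
product in \eqref{goal} equals $e^{-\sigma B}\ell_n^nM_n+o_p(1)$. Both are
bounded, so \eqref{goal} follows from \eqref{ell}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Multiplying all the $m_k$ by one positive number does not change $R$. We may
therefore take $m_k=m(\lambda_k)$, where $m=b\,|d_X|^2/(\psi^2\sum_tZ_t^2)$.

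We pass from $X$ to $Z$ by the usual shift of the summation index
\cite[Section 10.3]{BD}. Since
$d_X(\omega)=\sum_j\psi_je^{\ii j\omega}\sum_{s=1-j}^{n-j}Z_se^{\ii s\omega}$,
\[
\sup_\omega|d_X-\Psi d_Z|\le
K_n:=\sum_{j\ge1}|\psi_j|\sum_{s=1-j}^{0}(|Z_s|+|Z_{n+s}|).
\]
Here $\E K_n^\delta\le2\E|Z_1|^\delta\sum_jj|\psi_j|^\delta<\infty$. By
Lemma~\ref{L4}, $\varepsilon_n:=K_n/(\sum_tZ_t^2)^{1/2}$ is thus $O_p(a_n^{-1})$,
which is $o_p(x_n^{-1})$. Now
$\|m-AJ\|\le C(\varepsilon_nJ^{1/2}+\varepsilon_n^2)$ and $\av J=1$, so
\begin{equation}\label{transfer}
\av{\|m-AJ\|^2}^{1/2}=o_p(x_n^{-1}).
\end{equation}

By \eqref{transfer} and Lemmas \ref{L3} and \ref{L4}, the mean $P=\av m$
satisfies
\[
(x_nP,\ Y_n)\dlim(V,\ Y).
\]
The Riemann sums $\av{AA'}$ tend to $W/2$. Lemma~\ref{L2}, applied to each entry
of $AA'$, gives $\av{AA'J^2}=(1-Y_n/2)W+o_p(1)$. By \eqref{transfer}, the
Cauchy--Schwarz inequality and $P=o_p(1)$,
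\[
\Sigma=\av{mm'}-PP'=(1-Y_n/2)W+o_p(1).
\]
As $1-Y_n/2\ge1/2$, the matrix $\Sigma$ is nonsingular with probability tending
to one. Jointly with $Y_n\dlim Y$, we obtain
\[
\frac{x_n^2}n\,\tau^2=(x_nP)'\Sigma^{-1}(x_nP)\dlim\frac{V'W^{-1}V}{1-Y/2}.
\]
Finally, $x_n^2/n\to\infty$ because $\alpha<2$, so $\tau\plim0$. Lemma~\ref{L1}
gives $L_n=(x_n^2/n)\tau^2\{1+o_p(1)\}$, and \eqref{main} follows.
\end{proof}

\subsection{Proof for Theorem \ref{T2}}

This part concerns only the printed statement and is not needed for
Theorem~\ref{T1}.

\begin{proof}[Proof of \textup{(i)}]
Put $Q=\|2W^{-1/2}\sum_hc_hS_h\|$, $D=(2S_0^2-T)^{1/2}$ and
$S_*=S_0-\Gamma_1^{-2/\alpha}$. Then $V'W^{-1}V=Q^2/S_0^2$, the limit of $L_n$ is
$2Q^2/D^2$, and $Q$ is independent of $(S_0,D)$. From $(S_0-S_*)^2\le T<S_0^2$ we
get
\[
S_0<D\le S_0+S_* .
\]
Moreover $\E S_*^{\alpha/2}<\infty$, since $\E\Gamma_2^{-1}=1$ and the bounds
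$\E\Gamma_j^{-2/\alpha}\le\{(j-1)(j-2)\}^{-1/\alpha}$, $j\ge3$, are summable.

Suppose that $2Q^2/D^2$ and $\kappa Q^2/S_0^2$ have the same law, and let
$0<s<\alpha/2$. Then $\E S_0^s<\infty$. Also $0<\E Q^{-s}<\infty$, because $Q$
dominates the modulus of a nondegenerate stable variable, whose density is
bounded. Comparing moments of order $-s/2$ gives
$\E D^s=(2/\kappa)^{s/2}\E S_0^s$. Hence
\[
0<\{(2/\kappa)^{s/2}-1\}\,\E S_0^s=\E(D^s-S_0^s)\le\E S_*^s\le1+\E S_*^{\alpha/2}.
\]
The first inequality forces $\kappa<2$. But
$\E S_0^s\ge\E\Gamma_1^{-2s/\alpha}\to\infty$ as $s\uparrow\alpha/2$, which
contradicts the upper bound.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Take $X_t=Z_t$, $\Theta=[-1/2,1/2]$ and
\[
f(\omega;\theta)=\Bigl|1-\theta\sum_{j\ge1}2^{-j}e^{\ii4^j\omega}\Bigr|^{-2}.
\]
This function is smooth in $\theta$ and is the squared modulus of a one-sided
Fourier series. The integral $\int f^{-1}\dd\omega=2\pi(1+\theta^2/3)$ has the
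unique critical point $\theta_0=0$. We have
$A=b=-2\sum_j2^{-j}\cos(4^j\omega)$, $W=4/3$ and $\sum_h|c_h|^\mu<\infty$ for
every $\mu>0$. So the assumptions listed in \cite{ALT} hold.

Let $n=4^K$. Then $c_{n,0}=-4n^{-1/2}$. For $1\le h<n$, the only nonzero
coefficients are $c_{n,h}=-2^{-j}$ at $h=4^j$ and $h=n-4^j$, $1\le j<K$. By
\eqref{exact}, $P=\av{AJ}$ has mean $-4n^{-1/2}$ and variance at most
$4/\{3(n-1)\}\le2/n$. Chebyshev's inequality gives $\Pr(nP^2\ge1)\ge7/9$. By
Lemma~\ref{L2}, $\Sigma=(1-Y_n/2)W+o_p(1)$, so $\Pr(0<\Sigma<2)\to1$. On both
events $\tau^2\ge1/2$, and Lemma~\ref{L1} gives $L_n\ge x_n^2/(4n)$, which tends
to infinity.
\end{proof}

\end{document}
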